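\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathscr{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Short proofs of asymmetric homomorphism theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gishboliner, Hurley and Wigderson proved that a graph $G$ with odd girth at least $2t+7$ and minimum degree at least $\delta|G|$ is homomorphic to a graph with odd girth at least $2t+3$ and at most $(t+1)^{2/\delta}$ vertices. We give a three-paragraph proof from first principles: label each vertex by its truncated distances to at most $1/\delta$ sets, and identify vertices with equal labels. A small refinement lowers the bound to $(t+1)^{1/\delta}$.

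We also give a short proof of their ``double phase transition'' for approximate homomorphisms to triangle-free graphs, with a counting argument in place of entropy.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
When can a large graph be compressed to bounded size without creating short odd cycles? By a compression we mean a \emph{homomorphism} $G\to\Gamma$, that is, a map $V(G)\to V(\Gamma)$ under which adjacent vertices stay adjacent. Call a graph \emph{$\C_\ell$-free} if it has no odd cycle of length at most $\ell$, or equivalently no closed walk of odd length at most $\ell$.

Large minimum degree makes such a compression possible. \L uczak \cite{Luc} showed that triangle-free graphs $G$ of minimum degree at least $(\frac13+\delta)|G|$ map to triangle-free graphs of size bounded in terms of $\delta$. For $\C_{2t+1}$-free graphs, the optimal constant in place of $\frac13$ is $\frac1{2t+1}$, by results of Letzter and Snyder \cite{LS} for $t=2$ and of Ebsen and Schacht \cite{ES} in general. This constant is the \emph{homomorphism threshold} of $\C_{2t+1}$.

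\subsection{Asymmetric homomorphism thresholds}
Gishboliner, Hurley and Wigderson discovered that the threshold drops to zero if $\Gamma$ is allowed a slightly smaller odd girth than $G$. Our main purpose is to give a simpler proof of this theorem.

\begin{theorem}[{\cite[Theorem 1.3]{GHW}}]\label{thm:main}
For all $t\geq1$ and $\delta>0$, every $\C_{2t+5}$-free graph $G$ of minimum degree at least $\delta|G|$ is homomorphic to a $\C_{2t+1}$-free graph on at most $(t+1)^{2/\delta}$ vertices.
\end{theorem}

Bourneuf, Steiner, Thomass\'e and Wigderson \cite{BSTW} recently showed that $\C_{2t+5}$ cannot be replaced by $\C_{2t+3}$, whatever function of $t$ and $\delta$ is allowed as the bound. The weaker hypothesis does suffice for graphs of bounded VC dimension, as proved by Huang, Liu, Rong and Xu \cite{HLRX}. In \cite{GHW}, that result is derived from the following one, which our argument also gives.

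\begin{theorem}[{\cite[Theorem 1.5]{GHW}}]\label{thm:dom}
For all $t,k\geq1$, every $\C_{2t+3}$-free graph with a dominating set of size $k$ is homomorphic to a $\C_{2t+1}$-free graph on at most $3(t+1)^{k-1}-1$ vertices.
\end{theorem}

The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It splits $G$ into at most $2/\delta$ pieces and adds them one at a time, at each step replacing the target by its generalised Mycielskian. One lemma controls the odd girth of the Mycielskian, and another extends the homomorphism to the next piece. We instead write down the homomorphism in one formula and take $\Gamma$ to be its image. This dispenses with the Mycielskian, both lemmas and the induction, and leaves only a parity check. The bound obtained is $(t+2)^{1/\delta}$, which Proposition \ref{prop:short} improves to $(t+1)^{1/\delta}$.

Both ingredients of the proof have been used before. We start from a maximal family of disjoint neighbourhoods, exactly as in \cite{GHW}. The truncated distance labels come from the theory of \emph{wide colourings}, where they define the universal graphs of Gy\'arf\'as, Jensen and Stiebitz \cite{GJS}, Simonyi and Tardos \cite{ST}, and Baum and Stiebitz \cite{BS}. Our observation is that Theorem \ref{thm:main} follows at once when the two are combined. No result from these papers is assumed.

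\subsection{Asymmetric approximate homomorphisms}
The degree condition can be dropped if a few errors are tolerated. Given a map $V(G)\to V(\Gamma)$, call an edge of $G$ \emph{bad} if its image is not an edge of $\Gamma$. The map is an \emph{$\eps$-approximate homomorphism} if at most $\eps|G|^2$ edges are bad. For odd $\ell$, let $M_\ell(\eps)$ be the least $M$ for which all $\C_\ell$-free graphs admit such a map to a triangle-free graph of order at most $M$. This function is denoted $M_{K_3,C_\ell}(\eps)$ in \cite{GHW}. The other principal result of that paper \cite[Theorem 1.9]{GHW} says that it has three regimes, the first of which is due to Fox and Zhao \cite{FZ}. We reprove it in the following form.

\begin{theorem}[\cite{FZ,GHW}]\label{thm:approx}
There is $c>0$ such that, for all sufficiently small $\eps>0$,
\begin{enumerate}
\item $M_3(\eps)\geq 2^{(1/\eps)^{c\log(1/\eps)}}$;
\item $2^{c(1/\eps)^{1/5}}\leq M_\ell(\eps)\leq 2^{1/\eps}$ for $\ell\in\{5,7\}$;
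\item $M_\ell(\eps)\leq 1+1/\eps$ for all odd $\ell\geq9$.
\end{enumerate}
\end{theorem}

The upper bounds follow the strategy of \cite{GHW}, with a simpler greedy step. For the lower bounds we keep the construction of \cite{GHW}, which is a variant of one in \cite{FZ}. Both papers analyse their construction by means of mutual information. We borrow from \cite{FZ} the idea of sampling two vertices with the same image, but need only the size of a Hamming ball to finish. The results of \cite{GHW} for general pairs of forbidden graphs are not treated here.

\subsection{Organisation}
Section \ref{sec:thresholds} opens with the complete proof of Theorem \ref{thm:main}, and then gives the sharper bound and Theorem \ref{thm:dom}. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds in Theorem \ref{thm:approx}, and Section \ref{sec:conclusion} contains some remarks. Logarithms are natural, and the distance to an unreachable or empty set is infinite.

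\section{Asymmetric homomorphism thresholds}\label{sec:thresholds}

If $f$ assigns a label to each vertex of $G$, the \emph{image} of $G$ is the graph whose vertices are the labels used and whose edges are the pairs $f(u)f(v)$ with $uv\in E(G)$. By definition, $f$ is a homomorphism to the image. The image could have loops, but a loop is a closed walk of length $1$, so excluding short odd closed walks excludes loops too.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\{a_1,\dots,a_k\}$ be a maximal set of vertices no two of which have a common neighbour. Their neighbourhoods are disjoint, so $k\leq1/\delta$. Let $Y_j$ be the set of vertices joined to $a_j$ by a walk of length $2$. Then $a_j\in Y_j$, and by maximality the sets $Y_j$ cover $V(G)$. Give each vertex $v$ the label
\begin{equation}\label{eq:label}
f(v)=(f_1(v),\dots,f_k(v)),\qquad\text{where}\quad f_j(v)=\min\{\dist(v,Y_j),\,t+1\},
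\end{equation}
and let $\Gamma$ be the image of $G$. Every label contains a zero, and $|\Gamma|\leq(t+2)^{1/\delta}\leq(t+1)^{2/\delta}$.

If $uv\in E(G)$, then $|f_j(u)-f_j(v)|\leq1$. Moreover, we cannot have $f_j(u)=f_j(v)=i\leq t$. Otherwise $u$ and $v$ would both have walks of length $i+2$ to $a_j$, and with $uv$ these would form a closed walk of odd length $2i+5\leq2t+5$. Hence
\begin{equation}\label{eq:step}
\text{along an edge, each coordinate changes by $\pm1$, unless it is $t+1$ at both ends.}
\end{equation}

Now take a closed walk of length at most $2t+1$ in $\Gamma$. Its first vertex has a zero, say in coordinate $j$. Every vertex of the walk is within $t$ steps of the first, so coordinate $j$ never exceeds $t$. By \eqref{eq:step}, this coordinate changes by $\pm1$ at every step, so the walk has even length. Thus $\Gamma$ is loopless and $\C_{2t+1}$-free.
\end{proof}

The last paragraph uses only one zero, which suggests a way to save vertices.

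\begin{proposition}\label{prop:short}
Theorem \ref{thm:main} holds with $(t+1)^{1/\delta}$ in place of $(t+1)^{2/\delta}$.
\end{proposition}

\begin{proof}
\emph{Shorten} each label by erasing everything after its first zero, and take the image again. Start any closed walk of length at most $2t+1$ at its shortest label, of length $j$ say. Coordinate $j$ is zero there and is present throughout the walk, so the walk has even length as before. The number of labels is at most $\sum_{j=1}^k(t+1)^{j-1}<(t+1)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Let $\{a_1,\dots,a_k\}$ be dominating, and use \eqref{eq:label} with $Y_j=N(a_j)$. The closed walk in the proof of \eqref{eq:step} now has length $2i+3\leq2t+3$, so \eqref{eq:step} still holds. Shorten the labels that contain a zero, and leave the others intact.

A vertex whose label has no zero must be some $a_j$, and all its neighbours then have a zero in coordinate $j$. So every closed walk of positive length in the image visits a label with a zero. Starting from the shortest such label, we see as before that the length cannot be odd and at most $2t+1$. The number of labels is at most
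\[
k+\sum_{j=1}^k(t+1)^{j-1}\leq(t+1)^{k-1}+\bigl(2(t+1)^{k-1}-1\bigr).\qedhere
\]
\end{proof}

\section{Approximate homomorphisms: upper bounds}\label{sec:upper}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:approx}]
Let $G$ be $\C_\ell$-free with $n$ vertices. For as long as possible, choose vertices $a_1,a_2,\dots$, each having more than $\eps n$ neighbours outside the neighbourhoods of its predecessors. This stops after $k\leq1/\eps$ steps. Put $Y_j=N(a_j)$ and $X=V(G)\setminus\bigcup_jY_j$. Every vertex has at most $\eps n$ neighbours in $X$, so at most $\eps n^2$ edges meet $X$. We send $X$ to one extra isolated vertex, and it remains to find a small triangle-free image of $G-X$.

If $\ell\geq5$, use the shortened labels from the proof of Theorem \ref{thm:dom}, with $t=1$ and with distances measured in $G$. Property \eqref{eq:step} holds, and every vertex outside $X$ has a zero in its label. So the image of $G-X$ is loopless and triangle-free, and has at most $2^k-1$ vertices.

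If $\ell\geq9$, label $v\notin X$ by the least $j$ with $v\in Y_j$. A closed walk of length $3$ in the image would come from three edges of $G$, cyclically ordered so that the end of each has a common neighbour with the start of the next. These would give a closed walk of length $9$ in $G$. So the image is loopless and triangle-free, and has at most $k$ vertices.
\end{proof}

\section{Approximate homomorphisms: lower bounds}\label{sec:lower}

All hypergraphs below are $3$-uniform, and we call their edges \emph{triples}. A \emph{Berge cycle} of length $i\geq2$ consists of distinct vertices $v_1,\dots,v_i$ and distinct triples $e_1,\dots,e_i$ with $v_j,v_{j+1}\in e_j$ for all $j$, where $v_{i+1}=v_1$. A hypergraph is \emph{linear} if it has no Berge cycle of length $2$. We use the triangle case of \cite[Construction 1.13]{GHW}.

\begin{construction}
Let $\cH$ be a linear hypergraph, and order each triple cyclically. The graph $\cH^\star$ has vertex set $V(\cH)\times\{0,1\}^{E(\cH)}$. Whenever $v$ immediately follows $u$ in a triple $e$, join $(u,x)$ to $(v,y)$ for all $x,y$ with $x_e=1$ and $y_e=0$.
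\end{construction}

We say that $e$ \emph{owns} these edges, and that $(v,x)$ lies \emph{above} $v$. By linearity, each edge has exactly one owner.

\begin{lemma}\label{lem:girth}
Let $\ell\in\{3,5,7\}$. If $\cH$ has no Berge cycle of length at most $\ell$, then $\cH^\star$ is $\C_\ell$-free.
\end{lemma}

\begin{proof}
Suppose $C$ is an odd cycle of length at most $\ell$ in $\cH^\star$. Some triple $e$ owns an odd number of its edges. Deleting these edges cuts $C$ into paths, possibly trivial, whose ends lie above vertices of $e$. The two ends of each path lie above the same vertex. Otherwise two vertices of $e$ would be linked by a chain of fewer than $\ell$ other triples, and a shortest such chain would form with $e$ a Berge cycle of length at most $\ell$.

The deleted edges therefore project to an odd closed walk in the triangle on $e$, so there are at least three of them. At each corner $u$, this walk must at some point arrive by one side and leave by the other. If not, it would be an odd closed walk in the path obtained by cutting the triangle open at $u$. The corresponding path of $C$ has ends $(u,x)$ and $(u,x')$ with $x_e\neq x'_e$. These are distinct and non-adjacent, so the path has at least two edges. Hence $C$ has length at least $3+3\cdot2=9$, a contradiction.
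\end{proof}

The next lemma takes the place of the entropy argument. The point is that a map with few values must identify many pairs of vectors that are far apart.

\begin{lemma}\label{lem:sample}
Let $\cH$ be a linear hypergraph with $n\geq1$ vertices, each in at least $d>0$ triples. Let $\Gamma$ be triangle-free with $|\Gamma|\leq\frac1{10}\exp(d/50)$. Then every map $\phi:V(\cH^\star)\to V(\Gamma)$ has at least $\frac{d}{600n}|\cH^\star|^2$ bad edges.
\end{lemma}

\begin{proof}
Let $m\geq dn/3$ be the number of triples. Independently for each $v\in V(\cH)$, sample two vertices above $v$: choose $x^v$ uniformly, and then choose $y^v$ uniformly subject to $\phi(v,y^v)=\phi(v,x^v)$. Conditioned on their common image, $x^v$ and $y^v$ are independent and identically distributed. So $y^v$ is uniform too, and $p(v,e):=\mathbb P[x^v_e\neq y^v_e]\leq\frac12$ for each triple $e$.

Fix $v$, of degree $D\geq d$. Call two vectors \emph{close} if they differ in at most $0.4D$ of the $D$ coordinates $e\ni v$. By the Chernoff bound $\mathbb P[\mathrm{Bin}(D,\frac12)\leq(\frac12-\eta)D]\leq\exp(-2\eta^2D)$, each vector is close to at most $2^m\exp(-d/50)$ vectors. If $A$ is a non-empty fibre of $\phi(v,\cdot)$, then each pair in $A\times A$ is sampled with probability $1/(2^m|A|)$, so the close pairs in $A\times A$ have total probability at most $\exp(-d/50)$. There are at most $|\Gamma|$ fibres, so $x^v$ and $y^v$ are close with probability at most $0.1$. Therefore
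\[
\sum_{e\ni v}p(v,e)\geq0.9\cdot0.4D=0.36\deg(v).
\]

Call a triple $e$ \emph{split} if $x^v_e\neq y^v_e$ for all three $v\in e$. Apply the inequality $abc\geq a+b+c-2$, valid for $a,b,c\in[0,1]$, to the numbers $2p(v,e)$. It shows that the expected number of split triples is
\[
\sum_e\prod_{v\in e}p(v,e)\geq\frac14\sum_e\Bigl(\sum_{v\in e}p(v,e)-1\Bigr)\geq\frac{0.36\cdot3m-m}{4}=\frac m{50}.
\]

If $e$ is split, then any two of the three pairs sampled above $e$ are joined by an edge owned by $e$. Each pair has a single image and $\Gamma$ is triangle-free, so one of these three edges is bad. Thus the sampled vertices span at least $m/50$ bad edges in expectation. A fixed edge has both ends sampled with probability at most $(2/2^m)^2$, so the number of bad edges is at least
\[
\frac{m4^m}{200}=\frac{m}{200n^2}|\cH^\star|^2\geq\frac{d}{600n}|\cH^\star|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:approx}]
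Let $\ell\in\{3,5,7\}$, and suppose that some hypergraph has $N$ vertices, at least $dN>0$ triples and no Berge cycle of length at most $\ell$. Repeatedly deleting vertices of degree less than $d$ removes fewer than $dN$ triples, and so leaves a non-empty hypergraph of minimum degree at least $d$. By Lemmas \ref{lem:girth} and \ref{lem:sample},
\begin{equation}\label{eq:lower}
M_\ell(\eps)>\tfrac1{10}\exp(d/50)\qquad\text{whenever}\qquad\eps<\frac d{600N}.
\end{equation}

For $\ell\in\{5,7\}$ we use the usual deletion method. Select each triple independently with probability $p=\frac12N^{-11/6}$. The expected number of triples is $(\frac1{12}-o(1))N^{7/6}$, and that of Berge cycles of length at most $7$ is at most $\sum_{i=2}^7(N^2p)^i=(\frac1{128}+o(1))N^{7/6}$. Deleting a triple from each such cycle shows that we can take $d=\Omega(N^{1/6})$. Then \eqref{eq:lower} applies with $N=\lfloor c'\eps^{-6/5}\rfloor$ for a small constant $c'>0$, and $d=\Omega(\eps^{-1/5})$.

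For $\ell=3$ we use, as in \cite{FZ}, the construction of Ruzsa and Szemer\'edi \cite{RS}. For an absolute constant $K>0$ and all large $N$, it provides an $N$-vertex hypergraph with at least $N^2\exp(-K\sqrt{\log N})$ triples and no Berge cycle of length $2$ or $3$. With $N=\lfloor\exp(\log^2(1/\eps)/(4K^2))\rfloor$ we can take $d=\sqrt\eps N=(1/\eps)^{\Omega(\log(1/\eps))}$, and \eqref{eq:lower} applies once $\eps$ is small.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The target in Theorem \ref{thm:main} can be chosen independently of $G$. Take all vectors in $\{0,\dots,t+1\}^{\lfloor1/\delta\rfloor}$ that contain a zero, join two of them when they satisfy \eqref{eq:step}, and repeat a set $Y_j$ if there are too few coordinates. This is a slightly larger version of the universal graph for wide colourings in \cite{ST}. The shortened labels explain the link with \cite{GHW}: such a label is either $0$, or one of $1,\dots,t+1$ followed by a shorter label, and this is the recursion for the vertices of an iterated generalised Mycielskian.

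We do not know whether the size of the target in Theorem \ref{thm:main} must be exponential in $1/\delta$, even for $t=1$. The question raised in \cite{GHW} of finding the right powers of $\eps$ in Theorem \ref{thm:approx} is also not settled by our arguments.

\begin{thebibliography}{99}

\bibitem{BS} S. Baum and M. Stiebitz, \emph{Coloring of graphs without short odd paths between vertices of the same color class}, manuscript, 2005.

\bibitem{BSTW} R. Bourneuf, R. Steiner, S. Thomass\'e and Y. Wigderson, \emph{Asymmetric homomorphism thresholds for graphs of large odd girth}, arXiv:2609.25390, 2026.

\bibitem{ES} O. Ebsen and M. Schacht, \emph{Homomorphism thresholds for odd cycles}, Combinatorica \textbf{40} (2020), 39--62.

\bibitem{FZ} J. Fox and Y. Zhao, \emph{Removal lemmas and approximate homomorphisms}, Combin. Probab. Comput. \textbf{31} (2022), 721--736.

\bibitem{GHW} L. Gishboliner, E. Hurley and Y. Wigderson, \emph{Asymmetric results about graph homomorphisms}, arXiv:2502.20278, 2025.

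\bibitem{GJS} A. Gy\'arf\'as, T. Jensen and M. Stiebitz, \emph{On graphs with strongly independent color-classes}, J. Graph Theory \textbf{46} (2004), 1--14.

\bibitem{HLRX} X. Huang, H. Liu, M. Rong and Z. Xu, \emph{Interpolating chromatic and homomorphism thresholds}, arXiv:2502.09576, 2025.

\bibitem{LS} S. Letzter and R. Snyder, \emph{The homomorphism threshold of $\{C_3,C_5\}$-free graphs}, J. Graph Theory \textbf{90} (2019), 83--106.

\bibitem{Luc} T. \L uczak, \emph{On the structure of triangle-free graphs of large minimum degree}, Combinatorica \textbf{26} (2006), 489--493.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, in: Combinatorics (Keszthely, 1976), Vol. II, Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, North-Holland, 1978, 939--945.

\bibitem{ST} G. Simonyi and G. Tardos, \emph{Local chromatic number, Ky Fan's theorem, and circular colorings}, Combinatorica \textbf{26} (2006), 587--626.

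\end{thebibliography}

\end{document}
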